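\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\set}[1]{\llbracket {#1} \rrbracket}

\title{Symplectic duality via a linear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin proved that symplectic duality factors into two $x-y$ dualities, with a shift of the one-point differentials in between. Their argument starts from the structure theory of $x-y$ duality. We give a short proof that starts from the definitions. Symplectic duality is the flow of a linear differential operator with constant coefficients. This operator is a total derivative, and the $x-y$ duality formula annihilates total derivatives. Two inputs of the original proof, the regularity of the $x-y$ dual differentials on the diagonals and the invertibility of $x-y$ duality, come out as consequences.
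\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Topological recursion~\cite{EO} builds a system of symmetric differentials $\omega^{(g)}_n$ from a Riemann surface with two functions $x$ and $y$ on it. Certain changes of $x$ and $y$ act on these differentials by closed formulas. The formulas make sense for any system of differentials that is regular on the diagonals, whether or not it comes from a recursion.

This paper gives a simpler proof of the main theorem of~\cite{ABDKS4}, which relates two such formulas. We prove it in its original generality: for a curve of any genus, possibly multivalued $x$ and $y$, any system of differentials, and any $\hbar$-deformation of the shift.

\subsection{Perspective and results}

The two transformations in question are the following.
\begin{description}
\item[$x-y$ duality] It exchanges $x$ and $y$. The formula goes back to~\cite{BCGLS} and took its present form in~\cite{Hoc,ABDKS1}.
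\item[symplectic duality] It replaces $x$ by $x+\psi(y)$. It was introduced in~\cite{BDKS3} and developed in~\cite{ABDKS2,ABDKS4}.
\end{description}
By~\cite[Theorem~5.1]{ABDKS4}, restated as Theorem~\ref{thm:main} below, conjugation by the first transformation turns the second into a shift of the one-point differentials. This result is recalled and applied in~\cite{HS,ABDKS5,HLW}. We know of no earlier proof other than the original one.

That proof takes as given three facts about $x-y$ duality~\cite[Theorem~3.10, parts 1--3]{ABDKS4}: it preserves regularity on the diagonals, it is an involution, and it transforms the so-called extended differentials by an explicit linear rule. Most of the difficulty lies in these facts. They are established in~\cite{ABDKS1,ABDKS3} by way of vertex operator computations in the Fock space and an auxiliary family of mixed differentials $\omega^{(g)}_{m,n}$. The proof in~\cite{ABDKS4} then composes the resulting operators and compares the outcome with symplectic duality by repeated integration by parts. The extra terms for $n=1$ are left to the reader.

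Sections~\ref{sec:flow} and~\ref{sec:comb} replace this whole chain. The only results we quote are Cauchy's determinant, Lagrange's inversion formula, and the fact that the power sums freely generate the ring of symmetric functions. There are three steps.
\begin{enumerate}
\item The disconnected extended differentials are characterized by skew-symmetry and by their poles. A certain operator $e^{-tL}$ with constant coefficients visibly preserves both. By Lagrange's formula, it acts as symplectic duality.
\item The operator $L$ is divisible by $\partial_x$, and the $x-y$ duality formula kills total derivatives. So the $x-y$ dual differentials stay constant along the flow, apart from one explicit term for $n=1$.
\item Up to signs, $x-y$ duality is itself the symplectic duality with linear $\psi$. This gives its regularity and invertibility.
\end{enumerate}
The rule transforming the extended differentials under $x-y$ duality is never needed.

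Several ingredients are borrowed. The closest earlier method is that of~\cite{BDKS1,BDKS2} and~\cite[Section~2]{ABDKS2}, where one expands the differentials in $X=e^x$, acts by an operator diagonal in the Schur basis, and resums by Lagrange inversion. We expand in $x$ itself at a generic point, which makes the coefficients of the operator constant. The idea of acting separately on the $2n$ endpoints of the integrals defining the extended differentials appears in~\cite{ABDKS3}, with Gaussian integral transforms. Lemma~\ref{lem:fermion} is a form of the boson--fermion correspondence~\cite{MJD}, proved through the cancellation property of supersymmetric functions~\cite{Ste}. The operator $L$ is a Moyal bracket~\cite{Moy} after a partial Fourier transform. The telescoping identity~\eqref{eq:kill} also underlies~\cite[Lemma~5.2]{ABDKS4}, and an instance of the observation on linear $\psi$ occurs in~\cite[Proposition~7.1]{ABDKS4}. What we add is the reading of the theorem as a conservation law, and the reversed order of deduction that this allows.

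\subsection{Organization of the paper}
Section~\ref{sec:review} contains the definitions and the statement of the theorem. Step~(1) is carried out in Section~\ref{sec:flow}, and steps~(2) and~(3) in Section~\ref{sec:comb}.

\subsection{Notation} We follow the conventions of~\cite{ABDKS4}.
\begin{itemize}
\item $\set{n}=\{1,\dots,n\}$ and $z_I=\{z_i\}_{i\in I}$; also $x_i=x(z_i)$ and $y_i=y(z_i)$.
\item $[u^r]$ takes the coefficient of $u^r$ in everything to its right.
\item $\cS(u)=(e^{u/2}-e^{-u/2})/u$.
\item $d\frac1{dx}$ sends a $1$-form $\eta$ to $d(\eta/dx)$.
\item A subscript $i$ on an operator means that it acts on the $i$-th group of variables.
\end{itemize}

\section{Review of \texorpdfstring{$x-y$}{x-y} duality and symplectic duality}\label{sec:review}

The definitions of this section are those of~\cite[Definitions~3.2, 3.9, and~4.1]{ABDKS4}.

\subsection{Spectral curve data}

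Let $\Sigma$ be a connected Riemann surface, and let $x,y$ be possibly multivalued functions on it such that $dx$ and $dy$ are nonzero meromorphic $1$-forms. Consider a system $\omega=\{\omega^{(g)}_n\}_{g\ge0,\,n\ge1}$ in which $\omega^{(0)}_1=y\,dx$ and the other members are symmetric meromorphic $n$-differentials on $\Sigma^n$. We call it \emph{admissible} for $(x,y)$ if all the differentials
\begin{equation}\label{eq:reg}
\omega^{(g)}_n-\delta_{(g,n),(0,2)}\frac{dx_1dx_2}{(x_1-x_2)^2}
\end{equation}
are regular on the diagonals. This means that each is holomorphic at a generic point of $\{z_1=\dots=z_n\}$, and hence at a generic point of every partial diagonal. We put $\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_n$, with the term $(g,n)=(0,1)$ included.

\subsection{Extended \texorpdfstring{$n$}{n}-point differentials}

Use $x$ as a local coordinate and set
\begin{equation}\label{eq:ab}
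a_i=x_i+\tfrac12u_i\hbar,\qquad b_i=x_i-\tfrac12u_i\hbar .
\end{equation}

\begin{definition}
The \emph{extended differentials} of an admissible system are $\bW_n=e^{-\sum_iu_iy_i}\,\cE_n$, where
\begin{equation}\label{eq:E}
\cE_n=\prod_{i=1}^n\frac{dx_i}{u_i\hbar}\;\sum_\Gamma\frac1{|\mathrm{Aut}(\Gamma)|}\prod_{e}\;
\int_{b_{e(1)}}^{a_{e(1)}}\!\!\cdots\int_{b_{e(|e|)}}^{a_{e(|e|)}}\tilde\omega_{|e|}.
\end{equation}
Here $\Gamma$ runs over the connected graphs with vertex set $\set n$ and any number of multiedges. A multiedge $e$ has $|e|\ge1$ legs, attached to vertices $e(1),\dots,e(|e|)$ that need not be distinct. We take $\tilde\omega_{|e|}=\omega_{|e|}$, except that $\frac{dx_1dx_2}{(x_1-x_2)^2}$ is subtracted when $|e|=2$ and $e(1)=e(2)$. The integrals are expanded in powers of the $u_i\hbar$.
\end{definition}

Every leg at the vertex $i$ contributes a factor $u_i$, so
\begin{equation}\label{eq:u0}
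\omega_n=[u_1^0\cdots u_n^0]\,\cE_n .
\end{equation}

\begin{remark}\label{rem:poly}
The one-leg multiedges carrying $\omega^{(0)}_1$ sum up to a factor $\prod_ie^{u_i\cS(u_i\hbar\partial_{x_i})y_i}$, which is written separately in~\cite{ABDKS4}. Suppose the remaining multiedges carry the differentials $\omega^{(g_e)}_{|e|}$. Counting powers of $\hbar$, we see that the graph contributes to $\bW_n$ only in the orders $\hbar^{2g-2+n}$ with
\begin{equation}\label{eq:count}
g+n-1\ \ge\ \sum\nolimits_e(g_e+|e|-1).
\end{equation}
Each summand is positive, and the sum is at least $n-1$ by connectedness. So $g\ge0$, and each coefficient of $\bW_n-\delta_{n,1}\frac{dx_1}{u_1\hbar}$ in $\hbar$ is a polynomial in $u_{\set n}$ with meromorphic coefficients. Below, ``polynomial in $u$'' is always meant order by order in $\hbar$ and in any other formal parameter.
\end{remark}

\subsection{The two dualities}

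\begin{definition}
The \emph{$x-y$ dual} of $\omega$ is the following system for the pair $(y,x)$:
\begin{equation}\label{eq:xy}
\omega^\vee_n=(-1)^nM_1\cdots M_n\bW_n+\frac{\delta_{n,1}}{\hbar}\,x\,dy,
\qquad M=\sum_{r\ge0}\bigl(-d\tfrac1{dy}\bigr)^r[u^r].
\end{equation}
\end{definition}

Let $\tilde\psi(\theta)=\tilde\psi(\theta,\hbar)$ be a power series in $\hbar^2$ with constant term $\psi(\theta)$. Assume that $\psi'(y)$ and $[\hbar^{2g}]\tilde\psi(y)$, $g\ge1$, are meromorphic on $\Sigma$. Put $x^\dag=x+\psi(y)$. As the next formulas divide by $dx^\dag$, it is assumed to be nonzero. Set
\begin{gather*}
Q(\theta,v)=\cS(v\hbar\partial_\theta)\tilde\psi(\theta),\qquad
N=\sum_{j\ge0}\bigl(-d\tfrac1{dx^\dag}\bigr)^j[v^j],\\
U=N\sum_{r\ge0}\Bigl(e^{-v\psi(\theta)}\partial_\theta^r\,e^{vQ(\theta,v)}\Bigr)\Big|_{\theta=y}[u^r].
\end{gather*}

\begin{definition}
The \emph{symplectic dual} of $\omega$ with respect to $\tilde\psi$ is the following system for the pair $(x^\dag,y)$:
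\begin{equation}\label{eq:sympl}
\omega^\dag_n=U_1\cdots U_n\bW_n+\frac{\delta_{n,1}}{\hbar}
\Bigl(y\,dx^\dag-N\,\frac{e^{v(Q(y,v)-\psi(y))}-1}{v}\,dy\Bigr).
\end{equation}
\end{definition}

Since $Q$ is even in $v$, replacing $v$ by $-v$ brings the last term to the form used in~\cite{ABDKS4}. Both~\eqref{eq:xy} and~\eqref{eq:sympl} are finite sums at each order in $\hbar$. For $(g,n)\ne(0,1)$ they produce symmetric meromorphic differentials, but it is not evident that these are regular on the diagonals.

\begin{theorem}[{\cite[Theorem~5.1]{ABDKS4}}]\label{thm:main}
Let $\omega$ be admissible for $(x,y)$.
\begin{enumerate}[label=\arabic*.]
\item The system $\omega^\dag$ is admissible for $(x^\dag,y)$, and its $x-y$ dual is given by
\begin{equation}\label{eq:main}
\omega^{\dag\vee,(g)}_n=\omega^{\vee,(g)}_n+\delta_{n,1}\bigl([\hbar^{2g}]\tilde\psi(y,\hbar)\bigr)\,dy,
\qquad g\ge0,\ n\ge1.
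\end{equation}
\item The system $\omega^\vee$ is admissible for $(y,x)$, and $\omega^{\vee\vee}=\omega$. Consequently, one obtains $\omega^\dag$ from $\omega$ by taking the $x-y$ dual, adding the last term of~\eqref{eq:main}, and taking the $x-y$ dual of the result.
\end{enumerate}
\end{theorem}

\section{Symplectic duality as a linear flow}\label{sec:flow}

\subsection{Reduction to formal series}\label{sec:reduction}

Put $x^t=x+t\psi(y)$. Let $\omega^t$ be the symplectic dual of $\omega$ with respect to $t\tilde\psi$, and let $N^t,U^t$ be the corresponding operators. Thus $\omega^0=\omega$ and $\omega^1=\omega^\dag$.

Fix a point $o\in\Sigma$ such that $dx,dy,dx^\dag$ are holomorphic and nonzero at $o$, the coefficients of $\tilde\psi(y)$ are holomorphic at $o$, and all the differentials~\eqref{eq:reg} are holomorphic at $(o,\dots,o)$. This excludes only countably many points. We use $x$ as the coordinate near $o$, and we may assume that $x(o)=0$. The set $\Lambda=\{t\in\C: dx^t(o)\ne0\}$ omits at most one point of $\C$, so it is connected. It contains $0$ and $1$.

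By analytic continuation on $\Sigma^n$, part~1 of Theorem~\ref{thm:main} is the case $t=1$ of the following two statements about germs at $(o,\dots,o)$, for $t\in\Lambda$:
\begin{enumerate}[label=(\Alph*),itemsep=3pt]
\item each $\hbar$-coefficient of $\omega^t_n-\delta_{n,2}\frac{dx^t_1dx^t_2}{(x^t_1-x^t_2)^2}$ is holomorphic;
\item $\omega^{t\vee}_n-\omega^\vee_n-\delta_{n,1}\,t\hbar^{-1}\tilde\psi(y)\,dy=0$.
\end{enumerate}

\emph{It suffices to prove them for $\tilde\psi$ polynomial in $\theta$ and $\hbar^2$, and order by order in $t$.}
Indeed, each $\hbar$-coefficient in (A) is a finite differential expression in the data. So it is a convergent power series in $x_{\set n}$ divided by $\prod_{i<j}(x_i-x_j)^m$, with $m$ independent of $t$ and $\tilde\psi$. Each coefficient of the numerator is holomorphic in $t\in\Lambda$ and involves only finitely many Taylor coefficients of $\tilde\psi$ at $(\theta,\hbar)=(y(o),0)$. Divisibility by the denominator is a linear condition on each homogeneous component of the numerator separately. It can therefore be tested after truncating $\tilde\psi$ and expanding at $t=0$. Once (A) is known, the left side of (B) is defined and has the same form, so its vanishing can be tested in the same way.

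Until the end of Section~\ref{sec:conservation}, $\tilde\psi$ is a polynomial and $t$ is a formal variable.

\subsection{Disconnected extended differentials}

Let $R=\C((\hbar))[[t]]$. A \emph{formal system} $\rho$ is any sequence of symmetric differentials $\rho_k\in R[[x_1,\dots,x_k]]\,dx_1\cdots dx_k$, $k\ge1$. Write $\cE_n[\rho]$ for the sum~\eqref{eq:E} built from $\rho_k+\delta_{k,2}\frac{dx_1dx_2}{(x_1-x_2)^2}$ in place of $\omega_k$. Each monomial in $u_{\set n}$ receives contributions from finitely many graphs, and~\eqref{eq:u0} still holds. For independent variables $a=a_{\set n}$ and $b=b_{\set n}$, define
\begin{equation}\label{eq:K}
K_n[\rho]=C_n\exp\Bigl(\sum_{k\ge1}\frac1{k!}\int_\gamma\!\cdots\!\int_\gamma\rho_k\Bigr),
\qquad \int_\gamma=\sum_{i=1}^n\int_{b_i}^{a_i},
\end{equation}
where $C_n$ is Cauchy's determinant,
\begin{equation}\label{eq:Cauchy}
C_n=\det\Bigl(\frac1{a_i-b_j}\Bigr)_{i,j=1}^n
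=\prod_{i=1}^n\frac1{a_i-b_i}\;\prod_{i<j}\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)} .
\end{equation}

Substitute~\eqref{eq:ab} and expand in $u_{\set n}$. Then $a_i-b_i=u_i\hbar$, and the $(i,j)$-th cross-ratio in~\eqref{eq:Cauchy} equals $\exp\int_{b_i}^{a_i}\!\int_{b_j}^{a_j}\frac{d\xi\,d\xi'}{(\xi-\xi')^2}$. Expanding all the exponentials gives the sum~\eqref{eq:E} taken over all graphs, connected or not. Hence
\begin{equation}\label{eq:conn}
K_n[\rho]\,dx_1\cdots dx_n=\sum_{\pi}\prod_{I\in\pi}\cE_{|I|}[\rho](x_I,u_I),
\end{equation}
where $\pi$ runs over the set partitions of $\set n$.

\begin{lemma}\label{lem:fermion}
Let $K_0=1$. For $n\ge1$, let $K_n$ be a power series in $t$ with coefficients in $\C((\hbar))[[a,b]]\bigl[\prod_{i,j}(a_i-b_j)^{-1}\bigr]$. There is a formal system $\rho$ with $K_n=K_n[\rho]$ for all $n$ if and only if, for all $n\ge1$,
\begin{enumerate}[label=\textup{(\roman*)}]
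\item $K_n$ is skew-symmetric in $a$ and, separately, in $b$;
\item $K_n-K_{n-1}/(a_n-b_n)$ has no pole at $a_n=b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinants $C_n$ satisfy (i) and (ii). So if $K_n=C_nZ_n$ with $Z_n\in R[[a,b]]$, then (i) and (ii) say exactly that $Z_n$ is symmetric in $a$ and in $b$, and that
\begin{equation}\label{eq:cancel}
Z_n|_{a_n=b_n}=Z_{n-1}.
\end{equation}
The exponentials in~\eqref{eq:K} have these properties.

Conversely, assume (i) and (ii). Then $K_n\prod_{i,j}(a_i-b_j)$ is a power series, skew-symmetric in $a$ and in $b$, and so it is divisible by $\prod_{i<j}(a_i-a_j)(b_i-b_j)$. Thus $K_n=C_nZ_n$ with $Z_n$ as above.

Recall that in degrees up to $n$ the symmetric polynomials in $n$ variables are freely generated by the power sums $p_m(a)=\sum_ia_i^m$, see~\cite[Section~I.2]{Mac}. By~\eqref{eq:cancel} with $a_n=b_n=0$, there is therefore a single series $Z(p;q)$ in $p=(p_1,p_2,\dots)$ and $q=(q_1,q_2,\dots)$, with constant term $1$, such that $Z_n=Z(p(a);p(b))$ for all $n$. Repeated use of~\eqref{eq:cancel} gives
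\[
Z\bigl(p(a)+p(c);\,p(c)\bigr)=Z\bigl(p(a);0\bigr)
\]
for any finite sets of variables $a$ and $c$. Hence $Z(p+q;q)=Z(p;0)$. That is, $Z_n=\exp F\bigl(p(a)-p(b)\bigr)$ with $F(p)=\log Z(p;0)$. Since $p_m(a)-p_m(b)=\int_\gamma d(x^m)$, Taylor's formula for $F$ gives~\eqref{eq:K} with
\[
\rho_k=\sum_{m_1,\dots,m_k\ge1}\frac{\partial^kF}{\partial p_{m_1}\cdots\partial p_{m_k}}(0)\;d(x_1^{m_1})\cdots d(x_k^{m_k}).\qedhere
\]
\end{proof}

\subsection{The flow}

Let $\Psi$ be a polynomial with $\partial_\theta\Psi=\tilde\psi$. Under~\eqref{eq:ab} we have $\hbar\partial_a=\partial_u+\frac\hbar2\partial_x$ and $-\hbar\partial_b=\partial_u-\frac\hbar2\partial_x$. So we can define an operator $L$ by either of the two expressions
\begin{equation}\label{eq:L}
L=\frac{\Psi(\hbar\partial_a)-\Psi(-\hbar\partial_b)}{\hbar}=\partial_x\,Q(\partial_u,\partial_x).
\end{equation}
On $1$-forms, $\partial_x$ acts as $d\frac1{dx}$.

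Put $\phi=\psi(y)$, viewed as a function of $x$, and let $\tau$ be the change of coordinate $x\mapsto x^t=x+t\phi(x)$. The push-forward $\tau_*$ expresses an object in the coordinate $x^t$, in each argument, and then renames $x^t$ as $x$. Lagrange's formula~\cite[Section~7.32]{WW} and its derivative read
\begin{equation}\label{eq:Lagrange}
\tau_*f=f+\sum_{k\ge1}\frac{(-t)^k}{k!}\,\partial_x^{k-1}\bigl(\phi^k\partial_xf\bigr),
\qquad
\tau_*\eta=\sum_{k\ge0}\frac{(-t\partial_x)^k}{k!}\bigl(\phi^k\eta\bigr),
\end{equation}
for a function $f$ and a $1$-form $\eta$. Both may depend on parameters.

\begin{proposition}\label{prop:flow}
Statement \textup{(A)} holds, and the sums~\eqref{eq:E} for the system $\omega^t$ satisfy
\begin{equation}\label{eq:flow}
\tau_*\cE^t_n=e^{-t(L_1+\dots+L_n)}\,\cE_n .
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be the formal system given by the Taylor series of $\omega_k-\delta_{k,2}\frac{dx_1dx_2}{(x_1-x_2)^2}$, so that $\cE_n=\cE_n[\rho]$. By the first expression in~\eqref{eq:L}, the operator $\sum_iL_i$ commutes with permutations of $a$ and with permutations of $b$, and it creates no new poles. Moreover, $L_n\frac1{a_n-b_n}=0$. So the sequence $e^{-t\sum_iL_i}K_n[\rho]$ inherits properties (i) and (ii). By Lemma~\ref{lem:fermion}, it equals $K_n[\rho']$ for some formal system $\rho'$. Each $L_i$ acts on one pair $(x_i,u_i)$ only, so~\eqref{eq:conn} and induction on $n$ give
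\[
\cE_n[\rho']=e^{-t\sum_iL_i}\,\cE_n .
\]

We claim that
\begin{equation}\label{eq:claim}
[u_1^0\cdots u_n^0]\,e^{-t\sum_iL_i}\,\cE_n=\tau_*\omega^t_n .
\end{equation}
Given this,~\eqref{eq:u0} shows that $\tau_*\omega^t_n=\rho'_n+\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}$. Since $\rho'_n$ is a power series, this is (A). It also gives $\tau_*\cE^t_n=\cE_n[\rho']$, which is~\eqref{eq:flow}.

To prove the claim, note that $N^0=\sum_j(-\partial_x)^j[v^j]$ and $\partial_x\tau_*=\tau_*\,d\frac1{dx^t}$. So~\eqref{eq:Lagrange} gives
\begin{equation}\label{eq:LagrangeN}
y\,dx-N^0\,\frac{e^{tv\phi}-1}{v}\,dy=\tau_*(y\,dx^t),
\qquad
N^0e^{tv\phi}G=\tau_*N^tG
\end{equation}
for every $1$-form $G$ polynomial in $v$. Next, $u^re^{uy}=\partial_\theta^re^{u\theta}|_{\theta=y}$. Hence, for a polynomial $H(\theta,v)$ and a $1$-form $F$ polynomial in $u$,
\begin{equation}\label{eq:H}
[u^0]\,H(\partial_u,-\partial_x)\,e^{uy}F=N^0\sum_{r\ge0}(\partial_\theta^rH)(y,v)\,[u^r]F .
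\end{equation}
For $H=e^{tvQ}$, which is a polynomial at each order in $t$, we have $H(\partial_u,-\partial_x)=e^{-tL}$. So~\eqref{eq:H} and the second identity in~\eqref{eq:LagrangeN} give
\[
[u^0]\,e^{-tL}\,e^{uy}F=\tau_*U^tF .
\]
Apply this in each variable. By Remark~\ref{rem:poly}, it proves~\eqref{eq:claim} for $n\ge2$. For $n=1$ it produces the term $\tau_*U^t\bW_1$, because $U^t$ ignores negative powers of $u$.

There remains the summand $\hbar^{-1}e^{uy}dx/u$ of $\cE_1$. Write $e^{-tL}=1-H(\partial_u,-\partial_x)\,\partial_x$, now with $H=(e^{tvQ}-1)/v$, and note that $\partial_x(e^{uy}dx/u)=e^{uy}dy$. By~\eqref{eq:H} and~\eqref{eq:LagrangeN},
\begin{align*}
[u^0]\,e^{-tL}\,\frac{e^{uy}dx}{u}
&=y\,dx-N^0\,\frac{e^{tv\phi}-1}{v}\,dy-N^0e^{tv\phi}\,\frac{e^{tv(Q(y,v)-\phi)}-1}{v}\,dy\\
&=\tau_*\Bigl(y\,dx^t-N^t\,\frac{e^{tv(Q(y,v)-\phi)}-1}{v}\,dy\Bigr).
\end{align*}
After division by $\hbar$, this is the push-forward of the additional term in~\eqref{eq:sympl}.
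\end{proof}

\section{Symplectic duality through \texorpdfstring{$x-y$}{x-y} dualities}\label{sec:comb}

\subsection{The conservation law}\label{sec:conservation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
It remains to prove (B). Put $D=d\frac1{dx^t}$. At a fixed point of $\Sigma$, any family of functions $f_t$ satisfies
\[
\partial_t\bigl(f_t(x^t)\,dx^t\bigr)=(\partial_tf_t)(x^t)\,dx^t+d\bigl(\psi(y)f_t(x^t)\bigr).
\]
So~\eqref{eq:flow} and the second expression in~\eqref{eq:L} give
\begin{equation}\label{eq:law}
\partial_t\cE^t_n=\sum_{i=1}^nD_i\bigl(\psi(y_i)-Q(\partial_{u_i},D_i)\bigr)\cE^t_n .
\end{equation}

The operator $Me^{-uy}$ does not depend on $t$, and it kills total derivatives. Indeed, for every function $f$ and every $r\ge0$,
\begin{equation}\label{eq:kill}
Me^{-uy}\,d\bigl(e^{uy}u^rf\bigr)=M\bigl(u^rdf+u^{r+1}f\,dy\bigr)
=\bigl(-d\tfrac1{dy}\bigr)^r(df-df)=0 .
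\end{equation}
Let $V$ be the space of $1$-forms $e^{uy}F$ with $F$ polynomial in $u$. It is preserved by $D$, by $\partial_u$, and by multiplication by $\psi(y)$. By~\eqref{eq:kill}, $Me^{-uy}$ vanishes on $DV$.

For $n\ge2$, the differential $\cE^t_n$ lies in $V$ with respect to each variable. So $M_ie^{-u_iy_i}$ kills the $i$-th summand of~\eqref{eq:law}, and $\partial_t\omega^{t\vee}_n=0$.

For $n=1$, we have $\cE^t_1\in\hbar^{-1}\sigma+V$ with $\sigma=e^{uy}dx^t/u$, so only $\sigma$ contributes. Since $D\sigma=e^{uy}dy\in V$ and $Q(\theta,0)=\tilde\psi(\theta)$,
\[
D\bigl(\psi(y)-Q(\partial_u,D)\bigr)\sigma\equiv
e^{uy}\Bigl(\frac{d\psi(y)}{u}+\psi(y)\,dy-\tilde\psi(y)\,dy\Bigr)\pmod{DV}.
\]
The operator $M$ ignores the term with $u^{-1}$. As $\omega^{t\vee}_1=\hbar^{-1}x^tdy-Me^{-uy}\cE^t_1$, we get
\[
\hbar\,\partial_t\omega^{t\vee}_1=\psi(y)\,dy-\bigl(\psi(y)-\tilde\psi(y)\bigr)dy=\tilde\psi(y)\,dy .
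\]
Integration in $t$ gives (B) for all $n$.
\end{proof}

\subsection{Invertibility}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Denote the transformations~\eqref{eq:xy} and~\eqref{eq:sympl} by $\sX_{x,y}$ and $\sT^{\tilde\psi}_{x,y}$. We let them act on the differentials with $(g,n)\ne(0,1)$, the remaining one being prescribed by the subscript. Let $\varepsilon$ multiply $\omega^{(g)}_n$ by $(-1)^n$.

First, $\sX_{x,y}$ is injective. By~\eqref{eq:count}, a differential $\omega^{(h)}_m$ enters $\omega^{\vee,(g)}_n$ only if $h+m\le g+n$. In the case of equality its multiedge is the only one, so $m\ge n$ and $h\le g$. For $(h,m)=(g,n)$ the contribution is $(-1)^n\omega^{(g)}_n$. So $\omega$ is recovered from $\omega^\vee$ by lexicographic induction on $(g+n,g)$. By part~1, applied twice, the systems $\sT^{-\tilde\psi}_{x^\dag,y}\sT^{\tilde\psi}_{x,y}\,\omega$ and $\omega$ have the same $x-y$ dual. Therefore
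\begin{equation}\label{eq:inverse}
\sT^{-\tilde\psi}_{x^\dag,y}\,\sT^{\tilde\psi}_{x,y}=\mathrm{id}.
\end{equation}

Now choose $c=\pm1$ such that $y-cx$ is not constant, and consider the pair $(x,y-cx)$ with $\tilde\psi=c\theta$. The differentials $\bW_n$ are the same as for $(x,y)$, because $(\cS(u\hbar\partial_x)-1)x=0$. We have $x^\dag=cy$ and $Q=\psi=c\theta$. So the last term of~\eqref{eq:sympl} vanishes, and $U=N\sum_r(cv)^r[u^r]$ is the operator $M$ of~\eqref{eq:xy}. Thus
\begin{equation}\label{eq:linear}
\sT^{c\theta}_{x,\,y-cx}=\varepsilon\,\sX_{x,y}.
\end{equation}
In particular, $\omega^\vee$ is admissible by part~1.

Replacing $(x,y,c)$ by $(cy,-cx,-c)$ in~\eqref{eq:linear} gives $\sT^{-c\theta}_{cy,\,y-cx}=\varepsilon\,\sX_{cy,-cx}$. So~\eqref{eq:inverse} becomes
\[
\varepsilon\,\sX_{cy,-cx}\;\varepsilon\,\sX_{x,y}=\mathrm{id}.
\]
By~\eqref{eq:E}, replacing $(x,y,\omega)$ by $(-x,y,\varepsilon\omega)$ turns $\bW_n(u)$ into $(-1)^n\bW_n(u)$. Replacing it by $(x,-y,\varepsilon\omega)$ turns $\bW_n(u)$ into $(-1)^n\bW_n(-u)$. Hence $\sX_{-x,y}=\sX_{x,-y}=\varepsilon\,\sX_{x,y}\,\varepsilon$. For either value of $c$ this gives $\varepsilon\,\sX_{cy,-cx}\,\varepsilon=\sX_{y,x}$, and so $\omega^{\vee\vee}=\omega$.

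Finally, apply this to the admissible system $\omega^\dag$. It shows that $\omega^\dag$ is the $x-y$ dual of the system~\eqref{eq:main}, as required.
\end{proof}

\end{document}
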